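\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal hierarchical pooling for equal and unequal infection risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laboratories often screen for infection by testing pools of specimens and
splitting each positive pool into smaller pools, until every individual is
classified. For a common infection probability and equal splits, Armend\'ariz,
Ferrari, Fraiman, Mart\'inez and Ponce Dawson conjectured that the best pool sizes
are always $(3^k,\dots,9,3)$ or $(4\cdot3^{k-1},3^{k-1},\dots,3)$. This paper
proves the conjecture and determines the range of prevalences for each design. The
solution is then extended to unequal splits and to individuals with different
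risks. For every finite population, the expected number of tests of any
hierarchical design is at least a sum of explicit individual costs, and a merging
algorithm running in time $O(N\log N)$ exceeds this sum by fewer than four tests,
whatever the population size $N$ and the risks. Extensions are given to designs
with a limited number of stages and to key trees for secure multicast.
\end{abstract}

\section{Introduction}

When an infection is rare, most specimens can be cleared by testing them in pools.
In the procedure of \citet{Dorfman}, the members of each positive pool are retested
individually. Further savings are possible if a positive pool is first divided into
subpools, which are tested and divided in turn. Such hierarchical designs are used,
for example, in screening for acute HIV infection \citep{Kim}. They are convenient
because all tests at one stage can be run in parallel. The design problem is to
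choose the number of stages and the composition of the pools so as to minimize the
expected number of tests.

For a common infection probability $p$, the best two-stage design was found by
\citet{Samuels}. Multistage designs were studied by \citet{Li} and
\citet{Finucan} through approximations that treat pool sizes as continuous.
\citet{Armendariz} considered the exact problem in which every positive pool is
split into equal parts. They showed that, for $p<1-3^{-1/3}$, an optimal design
belongs to one of four explicit families. They conjectured that only two of these
are needed, namely the pool sizes $(3^k,\dots,3)$ and
$(4\cdot3^{k-1},3^{k-1},\dots,3)$, and supported the conjecture numerically for
$p>2^{-51}$. They also showed that the cost per individual is $O\{p\log(1/p)\}$.

In practice, individuals have different risks and pools need not be split equally.
\citet{Hwang} solved the two-stage version of this problem by dynamic programming.
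For more stages, \citet{Black} ordered the individuals by risk and searched over
the resulting configurations, either exhaustively or by steepest descent.
\citet{Malinovsky} gave a dynamic program for a fixed ordering, in a related class
of procedures that omit tests whose results can be deduced. These methods do not
give a formula for the optimal cost, or a guarantee relative to designs that ignore
the ordering.

This paper proves the conjecture of \citet{Armendariz} and shows that its solution
also governs the general problem. Each individual is represented by a Poisson rate,
and rates add under pooling. The optimal cost per individual is a concave function
$v$ of the rate, so shifting rate between subpools to make them unequal cannot
help. Summing $v$ over the individuals therefore bounds the cost of every design
from below, and this bound is attained to within four tests. Section~\ref{methods}
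gives the model and the main results, and Section~\ref{numerical} illustrates
them. Stage limits and key trees are treated in Section~\ref{extensions}, followed
by a short discussion in Section~\ref{discussion}. The optimal pool sizes are
derived in the Appendix, without using the earlier reduction to four families.

\section{Methods}\label{methods}

\subsection{Model and notation}\label{model}

Consider $N$ individuals with known infection probabilities
$p_1,\dots,p_N\in(0,1)$, and assume:
\begin{enumerate}
\item[(A1)] Infection statuses are independent,
\item[(A2)] A pool tests positive exactly when it contains an infected individual, and
\item[(A3)] All subpools of a positive pool are tested at the next stage.
\end{enumerate}
These are also the assumptions of \citet{Armendariz}. Define the \emph{rate} of
individual $i$ by $\lambda_i=-\log(1-p_i)$, where logarithms are natural. Infection
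can then be viewed as the event that a Poisson variable with mean $\lambda_i$ is
nonzero. A pool $A$ has rate $\Lambda(A)=\sum_{i\in A}\lambda_i$ and is positive
with probability $1-e^{-\Lambda(A)}$.

A \emph{hierarchical design} is a rooted forest $\cF$ whose leaves are the
individuals. Each node is identified with the pool of leaves below it, and each
internal node $A$ has $d(A)\ge2$ children. The roots are tested at the first stage.
The children of $A$ are tested exactly when $A$ is positive, because all ancestors
of a positive pool are positive. Thus the expected number of tests is
\begin{equation}\label{cost}
C(\cF)=\#\{\text{roots}\}+\sum_{A\text{ internal}}d(A)\{1-e^{-\Lambda(A)}\}.
\end{equation}
Let $\OPT$ denote the minimum of \eqref{cost} over all designs.

\subsection{Regular designs}\label{regular}

Suppose first that all rates equal $t$. A \emph{regular design} is specified by
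integer multipliers $d_1,\dots,d_k\ge2$, with $k\ge0$. Its pool sizes, in the order
tested, are $m_k,\dots,m_1$, where $m_j=d_1\cdots d_j$ and $m_0=1$. When $m_k$
divides $N$, its cost per individual is
\[
c(t;d_1,\dots,d_k)=\frac1{m_k}+\sum_{j=1}^k\frac{1-e^{-m_jt}}{m_{j-1}}.
\]
The case $k=0$ is individual testing, with cost one. For $k\ge1$,
\begin{equation}\label{recursion}
c(t;d_1,\dots,d_k)=1-e^{-d_1t}+\frac{c(d_1t;d_2,\dots,d_k)}{d_1}.
\end{equation}
Let $v(t)$ be the infimum of $c(t;d_1,\dots,d_k)$ over all $k$ and all multipliers.
As an infimum of nonnegative, nondecreasing, concave functions, $v$ has these three
properties as well. By \eqref{recursion},
\begin{equation}\label{bellman}
v(t)\le1,\qquad v(t)\le1-e^{-dt}+\frac{v(dt)}d\qquad(t>0,\ d=2,3,\dots).
\end{equation}

\subsection{Optimal pool sizes}\label{sizes}

The optimal design depends on three constants. Let $\tau_1$ be the root in
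$(0.116,0.117)$ of the first equation below, let $\tau_2$ be the root in
$(0.132,0.133)$ of the second, and put $\tau_3=(\log3)/3$:
\begin{equation}\label{thresholds}
e^{-3t}-e^{-4t}+\tfrac13e^{-9t}=\tfrac7{36},\qquad e^{-3t}-e^{-4t}=\tfrac1{12}.
\end{equation}
In each case the left side is monotone on the stated interval and crosses the right
side. The first equation says that $c(t;4)=c(t;3,3)$, and the second that
$c(t;4)=c(t;3)$. Numerically,
$(\tau_1,\tau_2,\tau_3)\approx(0.1164,0.1323,0.3662)$. Define
\[
\rho(t)=\begin{cases}
3,&0<t<\tau_1,\\
4,&\tau_1\le t<\tau_2,\\
3,&\tau_2\le t<\tau_3.
\end{cases}
\]

\begin{theorem}\label{thm1}
For $t\ge\tau_3$, $v(t)=1$. For $t<\tau_3$,
\begin{equation}\label{policy}
v(t)=1-e^{-\rho(t)t}+\frac{v\{\rho(t)t\}}{\rho(t)}.
\end{equation}
Consequently, if $t<\tau_3$ and $k$ is the least nonnegative integer with
$3^kt\ge\tau_1$, the optimal regular design has pool sizes
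\[
(4\cdot3^k,3^k,\dots,3)\quad\text{if }3^kt<\tau_2,\qquad
(3^{k+1},3^k,\dots,3)\quad\text{otherwise},
\]
where the first sequence is read as $(4)$ when $k=0$. The optimal regular design is
unique unless $t=\tau_3$ or $3^jt\in\{\tau_1,\tau_2\}$ for some integer $j\ge0$.
\end{theorem}

Theorem~\ref{thm1}, which is proved in the Appendix, establishes the conjecture of
\citet{Armendariz} for every $p$. The proof also gives the cost in closed form. For
$t\le3\tau_1$,
\begin{equation}\label{closed}
v(t)=t\{3\log_3(1/t)+W(t)+\eta(t)\},
\end{equation}
where $\eta$ is an explicit power series with $0<\eta(t)<9t/4$, and $W$ is an
explicit function with $W(3t)=W(t)$ and $-0.904<W<-0.779$.

\subsection{Lower bound for arbitrary designs}\label{lower}

Now allow arbitrary rates and arbitrary splits.

\begin{theorem}\label{thm2}
Every hierarchical design satisfies $C(\cF)\ge\sum_{i=1}^Nv(\lambda_i)$.
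\end{theorem}

\begin{proof}
For an internal node $A$ with children $A_1,\dots,A_d$, define its \emph{excess}
\[
x(A)=d\{1-e^{-\Lambda(A)}\}+v\{\Lambda(A)\}-\sum_{j=1}^dv\{\Lambda(A_j)\}.
\]
The rates of the children sum to $\Lambda(A)$. By concavity, and then by
\eqref{bellman} with $t=\Lambda(A)/d$,
\[
\sum_{j=1}^dv\{\Lambda(A_j)\}\le d\,v\{\Lambda(A)/d\}
\le d\{1-e^{-\Lambda(A)}\}+v\{\Lambda(A)\}.
\]
Hence $x(A)\ge0$. When the excesses are summed, the values of $v$ cancel except at
the roots and leaves. Combining this with \eqref{cost} gives
\begin{equation}\label{identity}
C(\cF)-\sum_{i=1}^Nv(\lambda_i)
=\sum_{A\text{ internal}}x(A)+\sum_{A\text{ root}}\bigl[1-v\{\Lambda(A)\}\bigr].
\end{equation}
Every term on the right is nonnegative.
\end{proof}

In particular, suppose that all risks are equal and that $N$ is a multiple of the
largest pool size in Theorem~\ref{thm1}. Then the design of Theorem~\ref{thm1} is
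exactly optimal among all hierarchical designs, including those with unequal splits
or branches of different depths.

\subsection{A merging algorithm}\label{algorithm}

A design that nearly attains the lower bound can be built from the leaves upward,
by merging the lightest trees as in the coding algorithm of \citet{Huffman}. Start
with every individual as a root. Make three passes, using in order
\[
(I,d)=\bigl((0,\tau_1),3\bigr),\qquad\bigl([\tau_1,\tau_2),4\bigr),\qquad
\bigl([\tau_2,\tau_3),3\bigr).
\]
In each pass, while at least $d$ current roots have rates in $I$, take the $d$ of
them with the smallest rates and make them the children of a new root. Let $\cF^*$
be the final forest. There are fewer than $N$ merges, so with a priority queue the
construction uses $O(N\log N)$ additions and comparisons of rates.

\begin{theorem}\label{thm3}
For every $N$ and all risks $p_1,\dots,p_N$,
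\[
\sum_{i=1}^Nv(\lambda_i)\le\OPT\le C(\cF^*)<\sum_{i=1}^Nv(\lambda_i)+3.82.
\]
\end{theorem}

\begin{proof}
Only the last inequality remains to be shown. Fix a pass $(I,d)$, let $\ell$ be the
left endpoint of $I$, and set $v(0)=0$. Let $a_r$ and $b_r$ be the smallest and
largest rates among the children in the $r$th merge of this pass, for
$r=1,\dots,R$, and put $b_0=\ell$. After the $r$th merge, every root with rate in
$I$ has rate at least $b_r$. This holds for the old roots by the selection rule,
and for the new root because rates add. Thus $b_{r-1}\le a_r\le b_r$.

Let $A$ be the node created by the $r$th merge, and let $t_1,\dots,t_d$ be the
rates of its children. Their mean $\bar t$ lies in the interval $I$, so
$\rho(\bar t)=d$. By \eqref{policy} and the monotonicity of $v$,
\[
x(A)=d\,v(\bar t)-\sum_{j=1}^dv(t_j)\le\sum_{j=1}^d\{v(b_r)-v(t_j)\}
\le(d-1)\{v(b_r)-v(b_{r-1})\}.
\]
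The excesses in this pass therefore total at most $(d-1)\{v(b_R)-v(\ell)\}$. At the
end of the pass, at most $d-1$ roots have rates in $I$, and each contributes at
most $1-v(b_R)$ to \eqref{identity}. Together, these terms total at most
$(d-1)\{1-v(\ell)\}$.

Since $4\tau_1>\tau_3$ and $3\tau_2>\tau_3$, the second and third passes create only
roots with rates above $\tau_3$. Hence every final root is either left over from
one of the passes or has rate at least $\tau_3$, in which case it contributes zero.
Also, $v(\tau_1)=c(\tau_1;4)>0.621$ and $v(\tau_2)=c(\tau_2;4)>0.660$. The right
side of \eqref{identity} is thus at most
\[
2+3\{1-v(\tau_1)\}+2\{1-v(\tau_2)\}<3.82.\qedhere
\]
\end{proof}

An additive term cannot be avoided in this comparison. When $N=1$, $\OPT=1$,
whereas $v(\lambda_1)\to0$ as $p_1\to0$.

\section{Numerical Illustration}\label{numerical}

Table~\ref{tab1} lists the designs of Theorem~\ref{thm1} for prevalences above
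$0.43\%$. The breakpoints are $1-e^{-\tau_3}$, $1-e^{-\tau_2/3^k}$ and
$1-e^{-\tau_1/3^k}$. At $p=0.01$, the optimal design uses $0.118$ tests per
individual, compared with $0.196$ for the best two-stage design.

\begin{table}[h]
\centering
\caption{Optimal pool sizes for a common prevalence $p$. Individual tests follow
the last pooled stage. Breakpoints are rounded.}\label{tab1}
\begin{tabular}{llll}
\toprule
Range of $p$&Pool sizes&Range of $p$&Pool sizes\\
\midrule
0.1239--0.3066&3&0.0146--0.0380&27, 9, 3\\
0.1098--0.1239&4&0.0128--0.0146&36, 9, 3\\
0.0431--0.1098&9, 3&0.00489--0.0128&81, 27, 9, 3\\
0.0380--0.0431&12, 3&0.00430--0.00489&108, 27, 9, 3\\
\bottomrule
\end{tabular}
\end{table}

For unequal risks, consider 9000 individuals with risk $0.01$ and 1000 with risk
$0.1$. Their individual costs are $0.11791$ and $0.58630$, respectively. By
Theorem~\ref{thm3}, every hierarchical design needs more than 1647 tests on
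average, and the merging algorithm needs fewer than 1652.

\section{Stage Limits and Key Trees}\label{extensions}

A laboratory may allow at most $S$ stages. Let $v_S(t)$ be the infimum of
$c(t;d_1,\dots,d_k)$ over $k\le S-1$. These functions are concave, $v_1=1$, and
$v_{j+1}\le v_j$. By \eqref{recursion},
$v_{j+1}(t)\le1-e^{-dt}+v_j(dt)/d$. Repeat the proof of Theorem~\ref{thm2},
assigning the value $v_j\{\Lambda(A)\}$ to a node $A$ that is tested at stage $j$.
Every design with at most $S$ stages then satisfies
\[
C(\cF)\ge\sum_{i=1}^Nv_S(\lambda_i).
\]
If the risks belong to a fixed finite set, this bound is attained up to $o(N)$.
Indeed, a regular design with cost arbitrarily close to $v_S$ can be used within
each risk class, with the boundedly many remaining individuals tested separately.
Thus, under any stage limit, unequal splits and the mixing of risk classes give no
saving to first order.

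A similar cost arises in secure multicast. Users are the leaves of a single key
tree, and user $i$ is replaced during a given period with probability $p_i$. The
expected number of rekeying messages is the sum in \eqref{cost}, without the term
for roots. For equal probabilities, \citet{Graham} bounded the degrees in an
optimal tree and gave a linear-time algorithm for each fixed $p$. For arbitrary
probabilities, Theorem~\ref{thm2} shows that every key tree costs at least
$\sum_iv(\lambda_i)-1$. If $\cF^*$ has several roots, join them under one new root.
The resulting tree costs at most $C(\cF^*)$, so it is within five messages of the
optimum.

\section{Discussion}\label{discussion}

The optimal regular design was determined for every prevalence. Its cost function
$v$ also determines the optimum of the general hierarchical problem to within four
tests. Up to this constant, each individual contributes a cost that depends only on
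his or her own risk, and a search over configurations can be replaced by sorting
and merging.

Several questions remain. Theorem~\ref{thm3} does not identify an exactly optimal
forest for every finite population, and the constant $3.82$ is not claimed to be
best possible. The results also rely on (A2) and (A3). With imperfect assays, the
probability of testing a subpool depends on the results for all of its ancestors,
so the recursion \eqref{recursion} no longer applies. Procedures that deduce test
results or recombine specimens from different pools lie outside the class
considered here, and they can use fewer tests.

\appendix
\section{Proof of the Optimal Pool Sizes}

Write $g_d(t)=c(t;d)=1+1/d-e^{-dt}$. Define $v^*(t)=1$ for $t\ge\tau_3$, and define
$v^*$ on $(0,\tau_3)$ by the recursion \eqref{policy}. Since
\[
3\tau_1<\tau_3<\min(3\tau_2,4\tau_1),
\]
$v^*$ is the cost of the design stated in Theorem~\ref{thm1}, and so $v^*\ge v$. It
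suffices to prove that $v^*\le1$ and that
\begin{equation}\label{goal}
v^*(t)\le1-e^{-dt}+\frac{v^*(dt)}d\qquad(t>0,\ d\ge2).
\end{equation}
Induction on $k$ in \eqref{recursion} then gives $v^*(t)\le c(t;d_1,\dots,d_k)$ for
every regular design.

The largest value of $(\log d)/d$ over integers is $\tau_3$. Hence $g_d(t)\ge1$ for
$t\ge\tau_3$, which proves \eqref{goal} in that range. Assume from now on that
$t<\tau_3$, so that $g_3(t)<1$. The function $g_4-g_3=e^{-3t}-e^{-4t}-1/12$ is
unimodal and is positive at $\tau_3$. Its only sign change on $(0,\tau_3)$ is
therefore at $\tau_2$, and
\begin{equation}\label{top}
v^*=\min(g_3,g_4)\quad\text{on }[\tau_1,\tau_3).
\end{equation}
Applying the recursion inductively below $\tau_1$ gives $v^*\le g_3<1$ on all of
$(0,\tau_3)$.

\subsection{Removing the cost of tripling}

Put $\psi(s)=(1-e^{-s})/s$ and $\gamma=3/\log3$. Define
\[
\eta(t)=3\sum_{j=0}^\infty\{1-\psi(t/3^j)\}=\sum_{i=1}^\infty(-1)^{i-1}\alpha_it^i,
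\qquad \alpha_i=\frac{3^{i+1}}{(3^i-1)(i+1)!},
\]
so that
$\eta(t)=\frac94t-\frac9{16}t^2+\frac{27}{208}t^3-\frac{81}{3200}t^4+\cdots$.
Because $\alpha_{i+1}/\alpha_i<1/(i+2)$, the alternating series bounds give
\begin{equation}\label{eta}
0<\eta(t)<\tfrac94t,\qquad\eta'(t)\ge\tfrac94-\tfrac98t\qquad(0<t\le1.1).
\end{equation}
The function $h(t)=\eta(t)-\gamma\log t$ satisfies $h(t)-h(3t)=3\psi(3t)$. Set
\[
w(t)=\frac{v^*(t)}t-h(t),\qquad\delta_d(t)=d\,\psi(dt)+h(dt)-h(t).
\]
Then \eqref{goal} is equivalent to
\begin{equation}\label{goalw}
w(t)-w(dt)\le\delta_d(t).
\end{equation}
Moreover, $\delta_3=0$, and $w(t)=w(3t)$ for $t<\tau_1$. Finally, define
\[
F(t)=\frac{g_3(t)}t-h(t)=\frac1{3t}-h(3t),\qquad K(t)=\frac{g_4(t)}t-h(t).
\]
Thus $w=K$ on $[\tau_1,\tau_2]$ and $w=F$ on $[\tau_2,\tau_3)$. The equations
\eqref{thresholds} give $K(\tau_2)=F(\tau_2)$ and $K(\tau_1)=F(3\tau_1)$. Denote
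the latter value by $M$.

\subsection{Shape of the remainder}

First, $F$ is a convex function of $\log t$ on $(0,\tau_3]$. To see this, put
$s=3t<1.1$. The second derivative of $F$ with respect to $\log t$ is
$1/s-s\{s\eta'(s)\}'$. The series for $\{s\eta'(s)\}'$ alternates, and its terms
decrease in magnitude from the second onward. It is therefore at most
\[
P(s)=2.25-2.25s+1.17s^2-0.405s^3+0.105s^4.
\]
Since $4.68-2.025s+0.63s^2>3$,
\[
\{s^2P(s)\}'=s(4.5-6.75s+4.68s^2-2.025s^3+0.63s^4)>s(4.5-6.75s+3s^2)>0.
\]
Hence $s^2P(s)\le1.1^2P(1.1)<0.98$, which proves convexity.

Second, $K$ is strictly decreasing on $(0,0.135]$. On this interval $\eta'\ge2$ by
\eqref{eta}, so
\[
t^2K'(t)\le(1+4t)e^{-4t}-\tfrac54+\gamma t-2t^2.
\]
The right side has derivative $\gamma-16te^{-4t}-4t\ge\gamma-4/e-0.54>0$, and its
value at $0.135$ is less than $-0.02$.

The following values of $F$, rounded to five decimals, are used below. They are
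obtained from $F(t)=(4/3-e^{-3t})/t+\gamma\log t-\eta(t)$, and six terms of the
series for $\eta$ suffice.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$t$&0.13&0.18&0.19&0.20&0.234&0.25&0.351\\
$-F(t)$&0.80626&0.90022&0.90195&0.90081&0.88339&0.87099&0.77999\\
\bottomrule
\end{tabular}
\end{center}
By convexity, $F$ decreases on $(0,0.18]$ and increases on $[0.2,\tau_3]$. In the
variable $\log t$, extend the chord over $[0.19,0.2]$ to $[0.18,0.19]$, and the
chord over $[0.18,0.19]$ to $[0.19,0.2]$. These extensions lie below $F$ and above
$-0.904$. Thus $F>-0.904$ on $(0,\tau_3]$. Also, $M<F(0.351)<-0.779$.

Let $W$ agree with $w$ on $[\tau_1,3\tau_1]$, and extend it to $(0,\infty)$ by
$W(3t)=W(t)$. On $[\tau_1,\tau_2]$, $W=K$ decreases from $M$ to $F(\tau_2)$. On
$[\tau_2,3\tau_1]$, $W=F$ is at most $M$ by convexity. Therefore
\begin{equation}\label{range}
-0.904<W\le M<-0.779.
\end{equation}
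Furthermore, $w=W$ on $(0,3\tau_1]$, while $w=F\ge M$ on $[3\tau_1,\tau_3)$. In
particular, $w\ge W$ on $(0,\tau_3)$.

\subsection{The case $dt<\tau_3$}

Put $s=dt<0.367$. Here $t<\tau_3/2<3\tau_1$, so $w(t)=W(t)$, and \eqref{range}
gives
\begin{equation}\label{osc}
w(t)-w(s)<0.125.
\end{equation}
The bound $\psi(s)\ge1-s/2+s^2/6-s^3/24$, together with the integral of the bound
on $\eta'$ in \eqref{eta} over $[s/d,s]$, gives
\begin{equation}\label{delta}
\delta_d(t)\ge d-\gamma\log d-\Bigl(\frac d2-\frac94+\frac9{4d}\Bigr)s
+\Bigl\{\frac d6-\frac{ds}{24}-\frac9{16}\Bigl(1-\frac1{d^2}\Bigr)\Bigr\}s^2.
\end{equation}
The expression in braces is positive when $d\ge4$.

\emph{Multipliers $d\ge5$.} By \eqref{delta},
$\delta_d(t)>0.816d-\gamma\log d+0.66$. This bound increases with $d$ for $d\ge5$
and exceeds $0.3$ at $d=5$. Hence \eqref{goalw} follows from \eqref{osc}.

\emph{Multiplier $d=4$.} By \eqref{delta}, $\delta_4(t)>0.214-5s/16$. If
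$s\le0.25$, this exceeds $0.135$ and \eqref{osc} applies. If $s>0.25$, then
$\delta_4(t)>0.099$, whereas
\[
w(t)-w(s)\le M-F(0.25)<0.093.
\]

\emph{Multiplier $d=3$.} For $t<\tau_1$, \eqref{goalw} is an equality. For
$\tau_1\le t<\tau_3/3$, it follows from $w(t)=K(t)\le M\le F(3t)=w(3t)$.

\emph{Multiplier $d=2$.} By \eqref{delta},
\[
\delta_2(t)\ge2-\gamma\log2+s(0.125-0.12s)>0.107.
\]
Since $w(t)=W(t)$ and $w(2t)\ge W(2t)$, it suffices to show that
$W(y)-W(2y)<0.107$ for $y$ in the single period $[\tau_2/2,3\tau_2/2]$. There are
three subintervals.
\begin{enumerate}
\item[(i)] If $\tau_2/2\le y\le\tau_1$, then $W(y)-W(2y)=F(3y)-F(2y)$. This
difference is nondecreasing in $y$, because $F$ is convex in the logarithm of its
argument. As $\tau_1<0.117$, it is at most $F(0.351)-F(0.234)<0.104$.
\item[(ii)] If $\tau_1\le y\le\tau_2$, then $W(y)\le F(3\tau_1)$ and
$W(2y)=F(2y)\ge F(2\tau_1)$. The bound in (i) applies again.
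\item[(iii)] If $\tau_2\le y\le3\tau_2/2$, then $0.13<y<0.2$. By convexity,
$W(y)=F(y)<-0.806$, and \eqref{range} gives $W(y)-W(2y)<0.098$.
\end{enumerate}

\subsection{The case $dt\ge\tau_3$}

Now $v^*(dt)=1$, so \eqref{goal} reads $v^*(t)\le g_d(t)$. This was shown above for
$d=3$. It follows for $d=2$ because
\[
g_2(t)-g_3(t)=\tfrac16-(e^{-2t}-e^{-3t})\ge\tfrac16-\tfrac4{27}>0.
\]
The inequality $v^*(t)\le g_4(t)$ holds for all $t<\tau_3$. For $t\ge\tau_1$ it
follows from \eqref{top}, and for $t<\tau_1$ it follows from
$w(t)\le M=K(\tau_1)<K(t)$.

Suppose that $d\ge5$ and $0.07\le t<\tau_3$. The unimodal function
$e^{-4t}-e^{-5t}$ exceeds $1/20$ at both ends of this interval, so $g_5(t)>g_4(t)$.
Regard $g_y(t)$ as a function of real $y$. Its derivative has the sign of
$ty^2e^{-ty}-1$, and is therefore positive on a single interval, which must meet
$(4,5)$. On $[5,\infty)$, the function thus either decreases throughout, or
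increases and then decreases, and its limit is one. Hence
\[
g_d(t)\ge\min\{g_5(t),1\}>v^*(t).
\]

Finally, suppose that $d\ge5$ and $t<0.07$. With $s=dt\ge\tau_3$,
\[
\frac{g_d(t)}t-h(t)=\frac1s+\frac{1-e^{-s}}t+\gamma\log t-\eta(t).
\]
For fixed $s$, the right side decreases in $t$ on $(0,0.07]$, because $\eta'>0$ and
$(1-e^{-s})/t>0.3/0.07>\gamma$. The function $1/s+(1-e^{-s})/0.07$ increases on
$[\tau_3,1]$, where $s^2e^{-s}>0.07$. It exceeds $7.11$ at $\tau_3$ and exceeds $9$
for $s\ge1$. Since $h(0.07)<7.42$,
\[
\frac{g_d(t)}t-h(t)>-0.31>M\ge w(t).
\]

This proves \eqref{goal} in all cases, so $v=v^*$. The identity $w=W$ on
$(0,3\tau_1]$, with \eqref{eta} and \eqref{range}, gives \eqref{closed}. Unless
$t\in\{\tau_1,\tau_2,\tau_3\}$, the inequalities above are strict for every choice
other than the prescribed one, which is the multiplier $\rho(t)$ below $\tau_3$ and
no further pooling above it. Applying this at each step of \eqref{recursion} gives
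the uniqueness statement and completes the proof of Theorem~\ref{thm1}. \qed

\end{document}
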